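\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\termDef}[1]{\textbf{\textit{#1}}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\ld}{\backslash}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathbf{Aut}(\mathbb{R})}
\newcommand{\RL}{\mathcal{RL}}
\newcommand{\CanRL}{\mathcal{C}an\mathcal{RL}}
\newcommand{\LCanRL}{\mathcal{LC}an\mathcal{RL}}
\newcommand{\IcRL}{\mathcal{I}c\mathcal{RL}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\Ore}{\mathcal{O}}
\newcommand{\wv}{\mathtt{v}}
\newcommand{\ww}{\mathtt{w}}
\newcommand{\wz}{\mathtt{z}}
\newcommand{\ws}{\mathtt{s}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\let\leq=\leqslant
\let\geq=\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
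\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the equational theory of cancellative residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the decision problem for cancellative residuated lattices, the algebraic semantics of the Full Lambek calculus with cancellation. It is proven that their equational theory is undecidable, already in two variables. The same holds for every class that lies between the conuclear images of lattice-ordered groups and the left cancellative residuated lattices. We then compare this variety with its decidable neighbours, and observe that a single use of cancellation is enough to lose decidability. Finally, we show that the equational theory of lattice-ordered groups becomes undecidable when a conucleus is added to the language.
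\end{abstract}

\maketitle

\section{Introduction}

Residuated lattices are the algebraic semantics of substructural logics \cite{JiTs02,GaJiKoOn07}. Among them are the lattice-ordered groups ($\ell$-groups) and their negative cones, from which the algebras of {\L}ukasiewicz and Product logic are built. Both families have cancellative monoid reducts, and in the presence of residuals this property is equational.

The variety of \textit{cancellative residuated lattices} was first studied systematically by Bahls, Cole, Galatos, Jipsen and Tsinakis \cite{BaCoGaJiTs03}. Montagna and Tsinakis \cite{MoTs10} showed that a large part of it consists of the images of $\ell$-groups under conuclei, which are interior operators similar to the necessity of S4. More recent structural results can be found in \cite{Pr21}.

Concerning computability, the surroundings of this variety are well understood. The equational theory of all residuated lattices is decidable by cut elimination (see \cite{GaJiKoOn07}). That of $\ell$-groups is decidable by a theorem of Holland and McCleary \cite{HoMc79}, although their quasi-equational theory is not \cite{GlGu83}. Hor\v{c}\'ik \cite{Ho06} proved decidability of the cancellative extension of MTL, whose algebras are commutative, integral and semilinear. The closest work to ours is that of Gil-F\'erez, Lauridsen and Metcalfe \cite{GiLaMe20}. They weaken cancellativity to the equations $x \ld x \approx 1 \approx x/x$, and prove that the resulting variety has a decidable equational theory. For cancellative residuated lattices themselves the question has, as far as we know, been open since the variety was introduced (see the discussion in \cite{GiLaMe20}).

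Several related equational theories are known to be undecidable, such as those of the Full Lambek calculus with contraction \cite{ChHo16}, of many simple extensions of $\mathsf{FL_e}$ \cite{GaSt22} and of the logic of bunched implications \cite{GaJiKnRa26}. Those proofs refute equations in complete algebras of sets. Such algebras are of no use here, because a cancellative residuated lattice with a least element is trivial.

The main contribution of this paper is that the equational theory of cancellative residuated lattices is undecidable. We use the Post Correspondence Problem, as does Vidal's reduction \cite{Vi19} for transitive modal many-valued logics. In that reduction two variables $v$ and $w$ accumulate the two sides of a candidate solution, and one conjunction for each index makes both advance with the same index. The solution is not written in the formula. It is a finite chain of worlds, of unknown length, that a transitive modality sees all at once. Words are stored as exponents of a non-contractive element, and the projection $\Delta$ is used to pass from consequence to validity.

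Our reduction has two similar variables and similar conjunctions, while its other parts are algebraic. The chain of worlds has a loose analogue in the join of all the prefixes of a product. This join is then cancelled, so its length does not appear in the equation. The modality has an analogue in a conucleus. Since cancellativity excludes an idempotent value such as the $0$ of $\Delta$, this conucleus records the outcome of a two-valued test in the exponent of a non-contractive element. The equation and the conucleus (Lemmas \ref{lem:cancel}, \ref{lem:algebra} and \ref{lem:refute}) are the new ingredients.

Some other ingredients are classical. Post's problem is written as the intersection of two linear languages, as in \cite{BaPeSh61}. Letters are interpreted by meets of residuals, as in Kanazawa's grammars \cite{Ka92}; categorial grammars were used by Buszkowski \cite{Bu07} to prove the undecidability of an equational theory. Joining prefixes is the usual way of showing that $a^n \leq 1$ implies $a \leq 1$ in $\ell$-groups. Lemmas \ref{lem:stairs} and \ref{lem:two} are standard arguments with automorphisms of the real line, in the style of \cite{HoMc79}, and we prove them to keep the paper self-contained.

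The paper is organized as follows. Section \ref{sec:prel} collects the definitions. Section \ref{sec:undec} contains the reduction. In Section \ref{sec:neigh} we compare cancellative residuated lattices with the neighbouring varieties, and in Section \ref{sec:box} we transfer the result to $\ell$-groups with a conucleus.

\section{Preliminaries}\label{sec:prel}

\begin{definition}
A \termDef{residuated lattice} is an algebra $\alg{A} = \langle A; \wedge, \vee, \cdot, \ld, /, 1\rangle$ such that
\begin{itemize}
\item $\langle A; \wedge, \vee\rangle$ is a lattice;
\item $\langle A; \cdot, 1\rangle$ is a monoid;
\item $ab \leq c \iff b \leq a \ld c \iff a \leq c/b$, for all $a,b,c \in A$.
\end{itemize}
It is \termDef{left cancellative} if $ab = ac$ implies $b = c$, and \termDef{cancellative} if moreover $ba = ca$ implies $b = c$. It is \termDef{integral} if $1$ is its greatest element.
\end{definition}

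The product of a residuated lattice distributes over joins, so it is monotone. In a left cancellative one, $ab \leq ac$ gives $a(b \vee c) = ac$, and hence
\[ ab \leq ac \quad \text{implies} \quad b \leq c. \]
Thus left cancellativity is equivalent to the equation $x \ld (xy) \approx y$, and symmetrically on the right. We write $\RL$, $\LCanRL$ and $\CanRL$ for the varieties of all, of left cancellative and of cancellative residuated lattices. An inequality $s \leq t$ between terms stands for the equation $s \vee t \approx t$. An \termDef{evaluation} in $\alg{A}$ is a homomorphism from the algebra of terms into $\alg{A}$.

An \termDef{$\ell$-group} is a group with a lattice order that is preserved by multiplication on both sides. It is a cancellative residuated lattice with $a \ld b = a^{-1}b$ and $b/a = ba^{-1}$. We write $\LG$ for the variety of $\ell$-groups. Besides direct products, we will use the following examples.
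\begin{itemize}
\item $\Aut$ is the group of increasing bijections of $\R$, with $(fg)(r) = f(g(r))$. The order, meets and joins are pointwise.
\item For an $\ell$-group $\alg{G}$, the \termDef{lexicographic product} $\Z \times_{lex} \alg{G}$ is the group $\Z \times \alg{G}$, where $(n,h) \leq (n',h')$ if either $n < n'$, or $n = n'$ and $h \leq h'$. Pairs with different first coordinates are comparable. For pairs with the same first coordinate, meets and joins are computed in $\alg{G}$.
\end{itemize}

\begin{definition}
A \termDef{conucleus} on an $\ell$-group $\alg{K}$ is a monotone map $\Box \colon K \to K$ such that, for all $a, b \in K$,
\[ \Box a \leq a, \qquad \Box\Box a = \Box a, \qquad \Box a \cdot \Box b \leq \Box(ab), \qquad \Box 1 = 1. \]
\end{definition}

Giving a conucleus is the same as giving a submonoid $A$ of $\alg{K}$, its image, such that below each $k \in K$ there is a greatest element $\Box k$ of $A$. Such a set $A$ is closed under joins, because $a, b \leq \Box(a \vee b) \leq a \vee b$ for $a,b \in A$. Moreover, $a \leq k$ is equivalent to $a \leq \Box k$ for $a \in A$ and $k \in K$. It follows that $A$ is a residuated lattice with the product, unit and join of $\alg{K}$, and with
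\[ a \wedge_A b = \Box(a \wedge b), \qquad a \ld b = \Box(a^{-1}b), \qquad b/a = \Box(ba^{-1}). \]
This is the \termDef{conuclear image} $\alg{K}_\Box$. It is cancellative, being a submonoid of a group. We denote by $\Ore$ the class of conuclear images $\alg{K}_\Box$ for which every element of $K$ is a quotient $a^{-1}b$ with $a,b \in K_\Box$. These are the Ore residuated lattices of \cite{MoTs10}.

The next lemma says that nontrivial elements of a free group can be made to move a point upwards.

\begin{lemma}\label{lem:stairs}
Let $f$ be a group word that is different from $1$ in the free group. Then there is an evaluation $e$ in $\Aut$ with $e(f)(0) > 0$.
\end{lemma}
\begin{proof}
Let $z_n^{d_n} \cdots z_1^{d_1}$ be the reduced form of $f$, where $n \geq 1$, the $z_j$ are variables and $d_j = \pm 1$. For each $j$, give to the variable $z_j$ the pair $(j-1,j)$ if $d_j = 1$, and the pair $(j,j-1)$ if $d_j = -1$.

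Suppose $j < j'$ and $z_j = z_{j'}$. Then the pair of $j$ is strictly below the pair of $j'$ in both coordinates. This is clear if $j' \geq j+2$, and if $j' = j+1$ it holds because $d_j = d_{j'}$ in a reduced word. So each variable has received a finite strictly increasing partial map, which extends to a piecewise linear element of $\Aut$. Under this evaluation $z_j^{d_j}$ sends $j-1$ to $j$, and $e(f)(0) = n$.
\end{proof}

We end the section with the problem that will be reduced.

\begin{definition}[\textbf{Post Correspondence Problem (PCP)}]
An instance $P$ is a list $\langle \wv_1, \ww_1\rangle, \ldots, \langle \wv_m, \ww_m\rangle$, with $m \geq 1$, of pairs of nonempty words over the digits $\{1,2\}$. A solution of $P$ is a sequence $i_1, \ldots, i_k$ in $\{1, \ldots, m\}$, with $k \geq 1$, such that
\[ \wv_{i_1} \cdots \wv_{i_k} = \ww_{i_1} \cdots \ww_{i_k}. \]
\end{definition}

The set of instances that have a solution is undecidable \cite{Post46}. By the usual reduction from the halting problem, it is $\Sigma^0_1$-complete (see \cite{HoUl79}).

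\section{Undecidability of the equational theory}\label{sec:undec}

This section is devoted to the following result.

\begin{theorem}\label{th:undec}
Let $\mathcal{K}$ be any class with $\Ore \subseteq \mathcal{K} \subseteq \LCanRL$. Then the set of equations in two variables that hold in $\mathcal{K}$ is $\Sigma^0_1$-hard. In particular, the equational theories of $\CanRL$ and of $\LCanRL$ are undecidable, and indeed $\Sigma^0_1$-complete.
\end{theorem}

It will be a consequence of Proposition \ref{prop:main}. Fix an instance $P$ as above, and consider the alphabet
\[ \Lambda \coloneqq \{1,2\} \cup \{\la_1, \ldots, \la_m\} \cup \{\lb_1, \ldots, \lb_m\}. \]
We first work with six variables $v, x_1, x_2, w, y_1, y_2$. For a word $\wz = j_1 \cdots j_n$ of digits, put $x_{\wz} \coloneqq x_{j_1} \cdots x_{j_n}$ and $y_{\wz} \coloneqq y_{j_1} \cdots y_{j_n}$. To each letter $l \in \Lambda$ we associate terms $\alpha_l$ and $\beta_l$ as follows, where $j \in \{1,2\}$ and $1 \leq i \leq m$:
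\begin{align*}
\alpha_j &\coloneqq x_j, & \alpha_{\la_i} &\coloneqq v/(v\, x_{\wv_i}), & \alpha_{\lb_i} &\coloneqq v/x_{\wv_i},\\
\beta_j &\coloneqq y_j, & \beta_{\la_i} &\coloneqq w/(w\, y_{\ww_i}), & \beta_{\lb_i} &\coloneqq w/y_{\ww_i}.
\end{align*}
Let $\gamma_l \coloneqq \alpha_l \wedge \beta_l$. For a word $u = l_1 \cdots l_n \in \Lambda^*$ we write $\gamma_u \coloneqq \gamma_{l_1} \cdots \gamma_{l_n}$, and similarly $\alpha_u$ and $\beta_u$. Empty products are equal to $1$. Finally, put
\[ \mu \coloneqq \bigwedge_{l \in \Lambda} \gamma_l\,(\gamma_l \ld 1), \qquad \rho \coloneqq \bigvee_{l \in \Lambda} (\gamma_l \ld 1), \]
and let $\varepsilon_P$ be the inequality
\[ \mu \;\leq\; (v \wedge w)\,\mu \,\vee\, \rho. \]
To obtain an inequality in two variables $p,q$, list the six variables as $z_1, \ldots, z_6$. Let $t^\sharp$ be the result of replacing each $z_i$ by $q^{i+1} \ld (p\,q^i)$ in a term $t$, and let $\varepsilon_P^\sharp$ be the result of doing so in $\varepsilon_P$.

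The intended meaning of $\varepsilon_P$ is that some product $\gamma_u$ lies below $v \wedge w$. Let us first see how such a product, of any length, yields the inequality up to a common factor.

\begin{lemma}\label{lem:cancel}
Let $\alg{A}$ be a residuated lattice, and let $d$ and $c_l$, for $l \in \Lambda$, be elements of $A$. Put
\[ a \coloneqq \bigwedge_{l \in \Lambda} c_l(c_l \ld 1), \qquad b \coloneqq da \vee \bigvee_{l \in \Lambda} (c_l \ld 1). \]
Assume $c_{l_1} \cdots c_{l_n} \leq d$ with $n \geq 0$, and let $s \coloneqq \bigvee_{j=0}^{n} c_{l_1} \cdots c_{l_j}$. Then $sa \leq sb$. Hence, if $\alg{A}$ is left cancellative, $a \leq b$.
\end{lemma}
\begin{proof}
Write $s_j \coloneqq c_{l_1} \cdots c_{l_j}$. For $j < n$ we have
\[ s_j\, a \leq s_j\, c_{l_{j+1}} (c_{l_{j+1}} \ld 1) = s_{j+1} (c_{l_{j+1}} \ld 1) \leq s b. \]
For $j = n$, since $1 = s_0 \leq s$, we have $s_n a \leq da \leq b \leq sb$. Taking the join over $j$ gives $sa \leq sb$.
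\end{proof}

The words that we want to use in this lemma are those in the languages
\begin{align*}
L_{\wv} &\coloneqq \{\la_{i_k} \cdots \la_{i_2} \lb_{i_1}\, \wv_{i_1} \wv_{i_2} \cdots \wv_{i_k} : k \geq 1,\ 1 \leq i_1, \ldots, i_k \leq m\},\\
L_{\ww} &\coloneqq \{\la_{i_k} \cdots \la_{i_2} \lb_{i_1}\, \ww_{i_1} \ww_{i_2} \cdots \ww_{i_k} : k \geq 1,\ 1 \leq i_1, \ldots, i_k \leq m\}.
\end{align*}
A word in either language determines its sequence of indices. So $P$ has a solution if and only if $L_{\wv} \cap L_{\ww} \neq \emptyset$.

\begin{lemma}\label{lem:words}
Let $u \in \Lambda^*$.
\begin{enumerate}
\item If $u \in L_{\wv}$, then $\alpha_u \leq v$ holds in $\RL$.
\item If $\alpha_u = v$ in the free group on $v, x_1, x_2$, reading $s/t$ as $st^{-1}$, then $u \in L_{\wv}$.
\end{enumerate}
The same holds for $L_{\ww}$, $\beta_u$ and $w, y_1, y_2$.
\end{lemma}
\begin{proof}
By residuation, $\alpha_{\lb_i} x_{\wv_i} \leq v$ and $\alpha_{\la_i}\, v\, x_{\wv_i} \leq v$. Claim (1) follows by induction on $k$.

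For (2), call \textit{$\la$-block} a nonempty string of letters $\la_i$, and \textit{$\lb$-block} a possibly empty string of letters $\la_i$ followed by one letter $\lb_{i'}$. Taking blocks as long as possible, write
\[ u = \wz_0 B_1 \wz_1 \cdots B_r \wz_r, \]
where the $B_j$ are blocks, the $\wz_j$ are possibly empty words of digits, and $\wz_j$ is nonempty whenever $B_j$ is an $\la$-block and $j < r$.

In the free group, $\alpha_{\la_i} = v x_{\wv_i}^{-1} v^{-1}$ and $\alpha_{\lb_i} = v x_{\wv_i}^{-1}$. Consider a block with indices $i_k, \ldots, i_1$ from left to right, and let $\ws$ be the nonempty word $\wv_{i_1} \cdots \wv_{i_k}$. The value of the block is $v x_{\ws}^{-1} v^{-1}$ if it is an $\la$-block, and $v x_{\ws}^{-1}$ if it is a $\lb$-block. Substitute these values in $\alpha_u$. Two successive occurrences of $v^{\pm 1}$ have opposite signs only in the following cases.
\begin{itemize}
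\item They are the two ends of an $\la$-block. Then they are separated by $x_{\ws}^{-1} \neq 1$.
\item They are the end of an $\la$-block $B_j$ and the beginning of $B_{j+1}$. Then they are separated by $x_{\wz_j} \neq 1$.
\end{itemize}
Hence no occurrence of $v^{\pm 1}$ disappears in the free reduction. If $\alpha_u = v$, there is only one occurrence, so $r = 1$ and $B_1$ is a $\lb$-block. The equality now reads $x_{\wz_0}\, v\, x_{\ws}^{-1} x_{\wz_1} = v$. So $\wz_0$ is empty and $\wz_1 = \ws$, that is, $u \in L_{\wv}$.
\end{proof}

Lemmas \ref{lem:cancel} and \ref{lem:words}(1) will show that $\varepsilon_P$ holds when $P$ has a solution. For the converse we have to build a cancellative algebra in which it fails. We begin in $\Aut$, where appending a digit to a number in base $3$ (the operation used in \cite{Vi19}) makes all letters positive at one point.

\begin{lemma}\label{lem:positive}
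Let $e_*$ be the evaluation in $\Aut$ given by
\[ e_*(x_j)(r) = e_*(y_j)(r) = 3r + j, \qquad e_*(v)(r) = e_*(w)(r) = r + 2. \]
Then $e_*(\alpha_l)(0) > 0$ and $e_*(\beta_l)(0) > 0$ for all $l \in \Lambda$. Consequently, $e_*(\rho)(0) < 0$.
\end{lemma}
\begin{proof}
For a digit $j$ the value is $j$. If $\wv_i$ has length $n \geq 1$, then $e_*(x_{\wv_i})(r) = 3^n r + N$ for some $0 < N \leq 3^n - 1$. Therefore
\[ e_*(\alpha_{\lb_i})(0) = 2 - \frac{N}{3^n} > 0, \qquad e_*(\alpha_{\la_i})(0) = 2 - \frac{N+2}{3^n} > 0. \]
The computation for $\beta_l$ is the same. Thus each $e_*(\gamma_l)$ moves $0$ upwards, and its inverse moves $0$ downwards. The number $e_*(\rho)(0)$ is the maximum of the finitely many negative numbers $e_*(\gamma_l)^{-1}(0)$.
\end{proof}

The terms $\alpha_l$ and $\beta_l$ have no variables in common. By magnifying one half of $e_*$, we can make the meets $\gamma_l$ follow the other half along any given finite path.

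\begin{lemma}\label{lem:separate}
Assume that $P$ has no solution. Then for each $u \in \Lambda^*$ there is an evaluation $e_u$ in $\Aut$ such that
\[ e_u(\gamma_u)(0) > e_u(v \wedge w)(0). \]
\end{lemma}
\begin{proof}
Since $L_{\wv} \cap L_{\ww} = \emptyset$, by symmetry we may assume $u \notin L_{\wv}$. By Lemma \ref{lem:words}(2), $v^{-1}\alpha_u \neq 1$ in the free group. By Lemma \ref{lem:stairs} we can define $e_u$ on $v, x_1, x_2$ so that
\[ e_u(\alpha_u)(0) > e_u(v)(0). \]
Write $u = l_1 \cdots l_n$. Put $r_n \coloneqq 0$ and $r_{j-1} \coloneqq e_u(\alpha_{l_j})(r_j)$ for $j = n, \ldots, 1$, so that $r_0 = e_u(\alpha_u)(0)$. Choose $B > 0$ with $|r_j| \leq B$ for all $j$.

By Lemma \ref{lem:positive} and continuity, there is $\eta > 0$ such that $e_*(\beta_l)(-\eta) \geq \eta$ for all $l \in \Lambda$. Let $h(r) \coloneqq (B/\eta)\, r$, and put $e_u(z) \coloneqq h\, e_*(z)\, h^{-1}$ for $z \in \{w, y_1, y_2\}$. Then $e_u(\beta_l)(-B) \geq B$ for all $l$, and so
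\[ e_u(\beta_{l_j})(r_j) \geq B \geq r_{j-1} = e_u(\alpha_{l_j})(r_j). \]
Hence $e_u(\gamma_{l_j})(r_j) = r_{j-1}$ for every $j$. We conclude that
\[ e_u(\gamma_u)(0) = r_0 > e_u(v)(0) \geq e_u(v \wedge w)(0). \qedhere \]
\end{proof}

The conclusions of the last two lemmas only concern values at the point $0$. This allows us to obtain them from two generators.

\begin{lemma}\label{lem:two}
Let $e$ be an evaluation in $\Aut$ and let $T$ be a finite set of terms in $z_1, \ldots, z_6$. Then there is an evaluation $e'$ of $p,q$ in $\Aut$ such that $e'(t^\sharp)(0) = e(t)(0)$ for all $t \in T$.
\end{lemma}
\begin{proof}
For each term $t$ and each $r \in \R$ there is a finite set $D \subseteq \R$ with the following property: $e(t)(r)$ does not change if every $e(z_i)$ is replaced by an element of $\Aut$ that agrees with it on $D$. This follows by induction on $t$, after writing the residuals with products and inverses. For $t^{-1}$ at $r$, take the set obtained for $t$ at $e(t)^{-1}(r)$.

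Choose $B > 0$ such that $[-B,B]$ contains the sets obtained for the terms of $T$ at $0$. Choose $C \geq 3B$ such that every $e(z_i)$ maps $[-B,B]$ into $[-C/3, C/3]$. Put $e'(q)(r) \coloneqq r + C$, and
\[ e'(p)(r + iC) \coloneqq e(z_i)(r) + (i+1)C \qquad \text{for } |r| \leq B,\ 1 \leq i \leq 6. \]
This defines $e'(p)$ on six disjoint closed intervals, which are mapped increasingly onto six disjoint closed intervals lying in the same order. So it extends to an element of $\Aut$. The map $e'(z_i^\sharp) = e'(q)^{-i-1} e'(p)\, e'(q)^i$ agrees with $e(z_i)$ on $[-B,B]$, and the lemma follows.
\end{proof}

We can now gather all these evaluations in one $\ell$-group. Let us call an evaluation $e$ of $z_1, \ldots, z_6$ in an $\ell$-group \termDef{separating} if
\begin{itemize}
\item[(S1)] $1 \not\leq e(\rho)$, and
\item[(S2)] $e(\gamma_u) \not\leq e(v \wedge w)$ for all $u \in \Lambda^*$.
\end{itemize}

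\begin{corollary}\label{cor:separating}
If $P$ has no solution, then there are an $\ell$-group $\alg{G}$ and an evaluation $e'$ of $p,q$ in $\alg{G}$ such that $e(t) \coloneqq e'(t^\sharp)$ is separating.
\end{corollary}
\begin{proof}
Let $\alg{G}$ be the direct power of $\Aut$ indexed by $\{*\} \cup \Lambda^*$. Define $e'$ at the coordinate $*$ by applying Lemma \ref{lem:two} to $e_*$ and $\{\rho\}$. Define it at the coordinate $u$ by applying that lemma to $e_u$ and $\{\gamma_u, v \wedge w\}$. Then (S1) follows from Lemma \ref{lem:positive}, and (S2) from Lemma \ref{lem:separate}.
\end{proof}

The $\ell$-group $\alg{G}$ does not itself refute $\varepsilon_P$ (see Lemma \ref{lem:limits}). We need an algebra whose operations can tell which elements of $G$ lie above some $e(\gamma_u)$.

Let $\alg{G}$ be any $\ell$-group, and let $F \subseteq G$ be an upward closed submonoid. Define
\[ \delta(g) \coloneqq \begin{cases} 0 & \text{if } g \in F,\\ -1 & \text{otherwise.} \end{cases} \]
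Then $\delta$ is monotone, $\delta(1) = 0$ and $\delta(g) + \delta(g') \leq \delta(gg')$. Let $\alg{K}$ be the $\ell$-group $\alg{G} \times (\Z \times_{lex} \alg{G})$. Its elements are triples $(g,n,h)$, and
\[ (g,n,h) \leq (g',n',h') \iff g \leq g' \text{ and } \big(n < n', \text{ or } n = n' \text{ and } h \leq h'\big). \]
Consider the subset
\[ A(\alg{G},F) \coloneqq \{(g,n,h) \in K : n \leq \delta(g) \text{ and } h \leq g\}. \]

\begin{lemma}\label{lem:algebra}
$A(\alg{G},F)$ is the image of a conucleus on $\alg{K}$, given by
\[ \Box(g,n,h) = \begin{cases} (g,\, n,\, h \wedge g) & \text{if } n \leq \delta(g),\\ (g,\, \delta(g),\, g) & \text{if } n > \delta(g). \end{cases} \]
The corresponding residuated lattice $\alg{A}(\alg{G},F)$ belongs to $\Ore$.
\end{lemma}
\begin{proof}
Write $A$ for $A(\alg{G},F)$. It is a submonoid of $\alg{K}$, by the properties of $\delta$ and the monotonicity of the product. In both cases of the definition, $\Box(g,n,h)$ belongs to $A$ and is below $(g,n,h)$.

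Let $(g',n',h') \in A$ be below $(g,n,h)$. Then
\[ h' \leq g' \leq g \qquad \text{and} \qquad n' \leq \delta(g') \leq \delta(g). \]
These inequalities give $(g',n',h') \leq (g,\delta(g),g)$, which settles the second case. Moreover, either $n' < n$, or $n' = n$ and $h' \leq h \wedge g$. So $(g',n',h') \leq (g,n,h \wedge g)$, which settles the first. Hence $\Box(g,n,h)$ is the greatest element of $A$ below $(g,n,h)$.

Finally, given $k = (g,n,h) \in K$, put $a \coloneqq (1 \vee hg^{-1},\, -|n|-1,\, 1)$. Both $a$ and $ak = (g \vee h,\, n-|n|-1,\, h)$ belong to $A$, and $k = a^{-1}(ak)$.
\end{proof}

Let us write $[g,n]$ for the triple $(g,n,g)$. The following rules hold in $\alg{K}$:
\begin{equation}\label{eq:rules}
\begin{gathered}
{[g,n]}\,[g',n'] = [gg', n+n'], \qquad [g,n]^{-1} = [g^{-1},-n],\\
[g,n] \wedge [g',n] = [g \wedge g', n], \qquad [g,n] \vee [g',n] = [g \vee g', n],\\
\Box[g,0] = [g, \delta(g)].
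\end{gathered}
\end{equation}
Thus $\Box$ fixes $[g,0]$ when $g \in F$, and otherwise multiplies it by $[1,-1]$, an element whose powers strictly decrease.

\begin{lemma}\label{lem:refute}
Let $e$ be a separating evaluation in $\alg{G}$, and let
\[ F \coloneqq \{g \in G : e(\gamma_u) \leq g \text{ for some } u \in \Lambda^*\}. \]
Then $F$ is an upward closed submonoid that contains every $e(z_i)$, and the evaluation $\widehat{e}(z_i) \coloneqq [e(z_i),0]$ refutes $\varepsilon_P$ in $\alg{A}(\alg{G},F)$.
\end{lemma}
\begin{proof}
Put $c_l \coloneqq e(\gamma_l)$, $d \coloneqq e(v \wedge w)$ and $r \coloneqq e(\rho) = \bigvee_l c_l^{-1}$. The set $F$ is the upward closure of the monoid generated by the $c_l$, so it is an upward closed submonoid. We need three facts about it.
\begin{itemize}
\item $F$ contains $e(\alpha_l)$ and $e(\beta_l)$, since they are above $c_l$. In particular it contains $e(x_j)$ and $e(y_j)$. Hence it also contains $e(v) = e(\alpha_{\lb_1})\, e(x_{\wv_1})$, and likewise $e(w)$.
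\item $d \notin F$, by (S2).
\item $c_l^{-1} \notin F$ for all $l$. Otherwise some product of the elements $c_{l'}$ would be below $c_l^{-1}$. Lemma \ref{lem:cancel}, applied in $\alg{G}$ (where $a = 1$), would give $1 \leq c_l^{-1} \vee r = r$, contradicting (S1).
\end{itemize}

We now compute in $\alg{A}(\alg{G},F)$ using \eqref{eq:rules}. Each $\alpha_l$ is a variable or a residual of two products of variables, so
\[ \widehat{e}(\alpha_l) = \Box[e(\alpha_l),0] = [e(\alpha_l),0], \]
and the same holds for $\beta_l$. It follows that
\begin{align*}
\widehat{e}(\gamma_l) &= \Box[c_l,0] = [c_l,0],\\
\widehat{e}(\gamma_l \ld 1) &= \Box[c_l^{-1},0] = [c_l^{-1},-1],\\
\widehat{e}(v \wedge w) &= \Box[d,0] = [d,-1].
\end{align*}
All the terms $\gamma_l(\gamma_l \ld 1)$ take the value $[1,-1]$, so $\widehat{e}(\mu) = [1,-1]$. Also $\widehat{e}(\rho) = [r,-1]$. The right-hand side of $\varepsilon_P$ therefore takes the value
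\[ [d,-2] \vee [r,-1] = (d \vee r,\, -1,\, r), \]
because $(-2,d) < (-1,r)$ in the lexicographic product. If $\widehat{e}(\mu) = (1,-1,1)$ were below this triple, we would have $1 \leq r$, contradicting (S1).
\end{proof}

We can now state the reduction.

\begin{proposition}\label{prop:main}
For an instance $P$ of the PCP, the following are equivalent:
\begin{enumerate}
\item $P$ has a solution;
\item there is a term $\chi$ such that $\chi\,\mu \leq \chi\,((v \wedge w)\mu \vee \rho)$ holds in $\RL$;
\item $\varepsilon_P$ holds in $\LCanRL$;
\item $\varepsilon_P^\sharp$ holds in $\LCanRL$;
\item $\varepsilon_P^\sharp$ holds in $\Ore$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), and take $u \in L_{\wv} \cap L_{\ww}$. By Lemma \ref{lem:words}(1), both $\gamma_u \leq \alpha_u \leq v$ and $\gamma_u \leq \beta_u \leq w$ hold in $\RL$. So $\gamma_u \leq v \wedge w$ holds too. Lemma \ref{lem:cancel} gives (2), with $\chi$ the join of the terms $\gamma_{u'}$ over all prefixes $u'$ of $u$.

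Next, (2) implies (3) by cancellation, (3) implies (4) by substitution, and (4) implies (5) because $\Ore \subseteq \LCanRL$.

To see that (5) implies (1), assume that $P$ has no solution. Take $\alg{G}$, $e'$ and $e$ from Corollary \ref{cor:separating}, and $F$ from Lemma \ref{lem:refute}. The algebra $\alg{A}(\alg{G},F)$ is in $\Ore$ by Lemma \ref{lem:algebra}, and it contains $[g,-1]$ for every $g \in G$. Evaluate $p$ to $[e'(p),-1]$ and $q$ to $[e'(q),-1]$. By \eqref{eq:rules}, the term $z_i^\sharp = q^{i+1} \ld (p\,q^i)$ takes the value
\[ \Box\big[e'(q)^{-i-1} e'(p)\, e'(q)^i,\ (i+1) - 1 - i\big] = \Box[e(z_i),0] = [e(z_i),0], \]
since $e(z_i) \in F$. So every term $t^\sharp$ takes the value $\widehat{e}(t)$, and $\varepsilon_P^\sharp$ fails by Lemma \ref{lem:refute}.
\end{proof}

Theorem \ref{th:undec} follows. Indeed, $\varepsilon_P^\sharp$ is computable from $P$, and for $\Ore \subseteq \mathcal{K} \subseteq \LCanRL$ it holds in $\mathcal{K}$ exactly when $P$ has a solution. The varieties $\CanRL$ and $\LCanRL$ are finitely axiomatized, so their equational theories are in $\Sigma^0_1$.

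\section{Neighbouring varieties}\label{sec:neigh}

Let $\IcRL$ be the variety of \termDef{integrally closed} residuated lattices, defined by $x \ld x \approx 1 \approx x/x$. These equations are the instances $y = 1$ of the cancellation laws, so
\[ \LG \subseteq \CanRL \subseteq \IcRL \subseteq \RL. \]
The first, third and fourth varieties have decidable equational theories \cite{HoMc79,GiLaMe20,GaJiKoOn07}, and the second does not. In logical terms, the Full Lambek calculus extended with the axioms $(x \ld xy) \ld y$ and $(yx/x) \ld y$ has an undecidable set of theorems. No sound and complete calculus for it can have an effective and terminating proof search.

The reduction uses cancellation only once. It therefore gives undecidable problems about $\RL$ and $\LG$ themselves.

\begin{corollary}
The following problems are undecidable.
\begin{enumerate}
\item Given terms $s$ and $t$, is there a term $\chi$ such that $\chi s \leq \chi t$ holds in $\RL$?
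\item Given elements $c_1, \ldots, c_n, d$ of the free $\ell$-group on two generators, is some element of the monoid generated by $c_1, \ldots, c_n$ below $d$?
\end{enumerate}
\end{corollary}
\begin{proof}
The first claim is the equivalence of (1) and (2) in Proposition \ref{prop:main}. For the second, take the elements given by the terms $\gamma_l^\sharp$ and $(v \wedge w)^\sharp$. If $P$ has a solution, then $\gamma_u^\sharp \leq (v \wedge w)^\sharp$ holds in $\RL$ for $u \in L_{\wv} \cap L_{\ww}$. If it has none, then by Corollary \ref{cor:separating} this inequality fails in $\LG$ for every $u$.
\end{proof}

On the other hand, the inequalities $\varepsilon_P$ carry no information in several natural subvarieties. In particular they hold in all $\ell$-groups, which explains why a conucleus was needed.

\begin{lemma}\label{lem:limits}
Let $\alg{A} \in \CanRL$. Then $\varepsilon_P$ holds in $\alg{A}$ for every instance $P$ in each of the following cases:
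\begin{enumerate}
\item $\alg{A}$ is integral;
\item $\alg{A}$ is commutative;
\item $\alg{A}$ has a distributive lattice reduct and satisfies $(x \wedge y)z \approx xz \wedge yz$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\mu \leq 1$ always holds. In case (1) we have $\rho = 1$, and we are done.

In case (2), cancelling $v$ in $\alpha_{\la_1} v\, x_{\wv_1} \leq v$ gives $\gamma_{\la_1} \gamma_{\wv_1} \leq 1$. So $\gamma_{\wv_1} \leq \gamma_{\la_1} \ld 1 \leq \rho$. Lemma \ref{lem:cancel} then yields $\mu \leq \rho\mu \vee \rho = \rho$.

In case (3), the languages $L_{\wv}$ and $L_{\ww}$ are nonempty. So Lemmas \ref{lem:words}(1) and \ref{lem:cancel} give $\mu \leq v\mu \vee \rho$ and $\mu \leq w\mu \vee \rho$. By the two distributive laws,
\[ \mu \leq (v\mu \wedge w\mu) \vee \rho = (v \wedge w)\mu \vee \rho. \qedhere \]
\end{proof}

\section{The presence of $\Box$}\label{sec:box}

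So far the conucleus has only served to build algebras. We may also add it to the language, as a modal operator over $\ell$-groups. The pairs $\langle \alg{K}, \Box\rangle$ then form a finitely axiomatized variety. Its equations without $\Box$ are decidable by \cite{HoMc79}.

\begin{corollary}
The equational theory of $\ell$-groups with a conucleus is $\Sigma^0_1$-complete, already in two variables.
\end{corollary}
\begin{proof}
Translate the terms of residuated lattices as follows. Let $x^\Box \coloneqq \Box x$ for variables, let the translation commute with $1$, $\cdot$ and $\vee$, and put
\[ (s \wedge t)^\Box \coloneqq \Box(s^\Box \wedge t^\Box), \quad (s \ld t)^\Box \coloneqq \Box((s^\Box)^{-1} t^\Box), \quad (t/s)^\Box \coloneqq \Box(t^\Box (s^\Box)^{-1}). \]
By the definition of the conuclear image, $s \leq t$ holds in $\alg{K}_\Box$ if and only if $s^\Box \leq t^\Box$ holds in $\langle \alg{K}, \Box\rangle$. Now apply Theorem \ref{th:undec} to the class of all conuclear images of $\ell$-groups.
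\end{proof}

\section{Conclusions and Future work}

We have proven that cancellative residuated lattices, left cancellative residuated lattices and $\ell$-groups with a conucleus have undecidable equational theories, in each case with two variables. Reversing the product gives the same result for right cancellative residuated lattices.

By Lemma \ref{lem:limits}, our inequalities say nothing about the integral or the commutative subvarieties. The noncommutative integral case is a natural next question. It would need a different equation, since ours depends on the letters $\gamma_l$ moving some point upwards. We also leave open whether the one-variable fragment of the equational theory of $\CanRL$ is decidable. One-generated $\ell$-groups are abelian, so Lemma \ref{lem:two} has no analogue for a single generator.

\end{document}
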